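# Edge universality for inhomogeneous random matrices with skewed and heavy-tailed entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zou proved that two random matrices with comparable Markov variance profiles have the same edge moments, provided the entries are symmetrically distributed and sub-Gaussian. We remove the symmetry assumption. We replace sub-Gaussianity by a fourth moment bound and the requirement that the largest entry stay below 1. We also weaken the comparison hypothesis on the Markov chains, give non-asymptotic error bounds, and deduce equality of the limiting edge processes. As an application, a band matrix of width $N^\mu$, $5/6<\mu<1$, with i.i.d. entries $\xi$ obeys the Tracy–Widom law if and only if $t^{2+2/\mu}\,\mathbb P(|\xi|>t)\to0$.

## 1. Introduction

### 1.1 Setting

Let $P$ be a symmetric stochastic $N\times N$ matrix, and write $P^j_{xy}$ for the entries of $P^j$. A Hermitian random matrix $H$ has *profile* $P$ if its entries on and above the diagonal are independent and centred, and one of the following holds.

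- ($\beta=1$) $H$ is real and $\mathbb EH_{xy}^2=(1+\mathbf 1_{x=y})P_{xy}$.
- ($\beta=2$) $\mathbb E|H_{xy}|^2=P_{xy}$, and $\mathbb EH_{xy}^2=0$ for $x\ne y$.

We study $X=H+A$, where $A$ is deterministic and Hermitian (real if $\beta=1$). Fix $r\ge1$ and $\tau\ge0$. Throughout, the integer $n\ge1$ and the number $b$ satisfy
$$\sum_{j=1}^nP^j_{xy}\le b\ \text{ for all }x,y,\qquad \operatorname{rank}A\le r,\qquad \|A\|\le1+\tau/n.\tag{R}$$
Summing over $y$ gives $\gamma:=Nb/n\ge1$. The edge scale is $n^{-2}$, for $n$ such that $n^2b\asymp1$. When we compare $X$ with $\tilde X=\tilde H+A$, both have the same $\beta$, and the profile $\tilde P$ of $\tilde H$ also satisfies (R). Put $u_k(\lambda)=U_k(\lambda/2)$, where $U_k$ is the Chebyshev polynomial of the second kind.

### 1.2 Previous results

The Markov chain comparison theorem of Liu and Zou [LZ2, Theorem 1.3] concerns $H_{xy}=P_{xy}^{1/2}\xi_{xy}$ and $\tilde H_{xy}=\tilde P_{xy}^{1/2}\xi_{xy}$. The $\xi_{xy}$ must be **symmetrically distributed** and **sub-Gaussian**: $\mathbb E|\xi_{xy}|^{2k}\le\vartheta^{k-1}(2k-1)!!$, with $\vartheta n^2\max P_{xy}\to0$ in the non-Gaussian case. The theorem further assumes $n^2b=O(1)$ and
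$$\frac1n\sum_{j\le n}\max_x\sum_y|P^j_{xy}-\tilde P^j_{xy}|\to0,\qquad \frac1b\sum_{j\le n}\max_{x,y}|P^j_{xy}-\tilde P^j_{xy}|\to0.\tag{1}$$
It concludes that mixed trace moments with $K$ Chebyshev factors of total degree $n$ agree up to $o((Nb)^K)$. Under the same type of entry assumptions, [LZ1] proves the Tracy–Widom law for rapidly mixing profiles. Earlier edge results for band matrices treat unimodular entries [S1, LZ0].

Without symmetry, edge universality is known for mean-field matrices. For Wigner matrices, Lee and Yin [LY] showed that it is equivalent to $t^4\mathbb P(|\xi|>t)\to0$. For general profiles with skewed or heavy-tailed entries, the results I know of locate the edge but do not identify its fluctuations. Benaych-Georges and Péché [BP] found that the tail exponent $2+2/\mu$ governs the order of the top eigenvalue of a band matrix of width $N^\mu$. Geng, He, Liu and Zou [GHLZ] recently proved the law of large numbers for the extreme eigenvalues under sharp conditions.

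### 1.3 Results

We use one of two conditions on the entries. Neither involves symmetry.
$$\mathbb E|H_{xy}|^4\le q^2P_{xy}\quad\text{for all }x,y;\tag{F}$$
$$\mathbb E|H_{xy}|^k\le k!\,q^{k-2}P_{xy}\quad\text{for all }x,y\text{ and }k\ge3.\tag{E}$$

Let $\Pi$ be the orthogonal projection onto the range of $A$, and put $v_x=\Pi_{xx}^{1/2}$. Then
$$\sum_xv_x^2\le r,\qquad |(A^j)_{xy}|\le e^{\tau j/n}v_xv_y\quad(j\ge1).\tag{2}$$
For an integer $m\ge n$, put $\Delta_{xy}=\sum_{j=1}^m|P^j_{xy}-\tilde P^j_{xy}|$ and
$$\mathfrak d_m=\frac1{Nn}\sum_{x,y}\Delta_{xy}+\frac1{Nb}\sum_x\Delta_{xx}+\frac1b\sum_xv_x^2\max_y\Delta_{xy}.$$
**If $\beta=2$, the middle term may be replaced by $1/n$ in all statements.**

An *edge* is an unordered pair $e=\{x,y\}$, with loops allowed. Put $\bar H_e=|H_e|+P_e^{1/2}$. For a set $F$ of edges, let $B_F$ be the matrix with entries $\bar H_{xy}\mathbf 1_{\{x,y\}\in F}$. Fix $\rho\in(0,1)$. Call $F$ *tame* if
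$$\|B_F\|\le\rho,\qquad\sum_{j\ge1}\langle v,B_F^jv\rangle\le\frac{|F|}{4m}.$$
Let $\Omega_m$ be the event that every set of at most $m$ edges is tame.

The constants $c,C$ depend only on $r,\tau,\rho$ and may change from line to line. The constant $C_s$ may also depend on $s$.

**Theorem 1 (moments).** Let $m\ge n$ and $L=m/n$. Let $m_1,\dots,m_s\ge1$ have sum at most $m$, and put
$$Y=\prod_{i=1}^s\operatorname{Tr}u_{m_i}(X),\qquad\mathcal K=(Nb)^s\,e^{C(L+m^2b)}.$$
Let $G(P)$ be the value of $\mathbb EY$ for Gaussian entries.

(a) We have $|G(P)|\le(Cs)^s\mathcal K$ and $|G(P)-G(\tilde P)|\le C_s\mathfrak d_m\mathcal K$.

Suppose in addition that $n^2b\ge1$ and $mq\le c$.

(b) Under (E), $|\mathbb EY-G(P)|\le C_s\,mq\,\mathcal K$.

(c) Under (F), every event $\Omega\subset\Omega_m$ satisfies
$$|\mathbb E[Y\mathbf 1_\Omega]-G(P)|\le C_s\big(mq+\mathbb P(\Omega^c)^{1/2}\big)\mathcal K.$$

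Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $X$. Define
$$\Xi_N=\frac{n^3}N\sum_i\delta_{n^2(\lambda_i-2)},$$
a random Radon measure on $(-\infty,+\infty]$ with the vague topology. Define $\tilde\Xi_N$ from $\tilde X$ in the same way.

**Theorem 2 (eigenvalues).** Let $n\to\infty$ and $b=\Lambda n^{-2}$ with $\Lambda\ge1$ fixed. Suppose $\mathfrak d_{Ln}\to0$ for every fixed integer $L\geq 1$. Suppose each of $H,\tilde H$ is Gaussian, or satisfies one of the following with $nq\to0$:

1. (E);
2. (F), $N=O(n^4)$, and $\mathbb P(\max|H_{xy}|>\rho_0)\to0$ for some fixed $\rho_0<1$;
3. (F), $N\le n^{O(1)}$, and $\max|H_{xy}|\to0$ in probability.

Then $\Xi_N$ and $\tilde\Xi_N$ are tight, and their limits have no mass at $+\infty$. Along any subsequence on which one converges in law, the other converges to the same limit.

For $n\sim N^{1/3}$, which covers the critical and supercritical regimes, Theorem 2 compares the joint laws of the largest eigenvalues. For $N\gg n^3$ it compares the densities of states at the edge, and makes no claim about $\lambda_1$.

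**Corollary 3 (Tracy–Widom law).** Let $A=0$, $n=\lfloor N^{1/3}\rfloor$ and $b=O(N^{-2/3})$. Assume (F) with $q=o(N^{-1/3})$, and $\mathbb P(\max|H_{xy}|>\rho_0)\to0$ for some $\rho_0<1$. Let $\zeta_1=1,\zeta_2,\dots,\zeta_N$ be the eigenvalues of $P$. Assume
$$1-\max_{i\ge2}|\zeta_i|\gg N^{-1/3}\quad(\beta=2),\qquad\qquad\sum_{i\ge2}\frac{\zeta_i^2}{1-|\zeta_i|}\ll N^{1/3}\quad(\beta=1).$$
Then for each $k$, the vector $(N^{2/3}(\lambda_i-2))_{i\le k}$ has the same limit law as for the GUE or GOE, respectively.

**Corollary 4 (band matrices).** Let $5/6\le\mu<1$ and $W=\lfloor c_*N^\mu\rfloor$ with $c_*>0$. On $\mathbb Z/N\mathbb Z$ let $P_{xy}=\mathbf 1_{|x-y|\le W}/(2W+1)$. Let $H_{xy}=((1+\mathbf 1_{x=y})P_{xy})^{1/2}\xi_{xy}$, where the $\xi_{xy}$, $x\le y$, are independent copies of a real variable $\xi$ with mean 0 and variance 1. Let $\tilde H$ be Gaussian with the same profile, and let $A=0$.

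Then the conclusion of Theorem 2 holds with $n=\lfloor N^{1/3}\rfloor$ if and only if
$$t^{2+2/\mu}\,\mathbb P(|\xi|>t)\to0\qquad(t\to\infty).\tag{3}$$
For $\mu>5/6$, $N^{2/3}(\lambda_1-2)$ converges to the GOE Tracy–Widom law if and only if (3) holds.

### 1.4 What is new

**Entries.** The non-Gaussian entry hypotheses of [LZ2] imply (E) with $q^2=C\vartheta\max P_{xy}$, so that $nq\to0$. We allow skewed laws, and under (F) we need no moment beyond the fourth.

The condition $nq\to0$ cannot be weakened to $nq=O(1)$, because the edge of a sparse Wigner matrix shifts by order $q^2$ [LS]. The threshold 1 for the largest entry, predicted for Wigner matrices in [BBP], cannot be raised. To see this, add to a slightly rescaled GOE matrix independent entries $\pm a$ with $a>1$, each present with probability $N^{-2}$. Then (F) holds with $q^2=O(1/N)$, but with probability bounded below there is an outlier near $a+1/a$ [CDF].

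**Profiles.** Condition (1) implies $\mathfrak d_n\to0$. We replace its maxima over starting points by averages. For $\beta=2$ and $A=0$, the second condition in (1) is not needed at all.

**Errors.** The bounds are non-asymptotic, so $n^2b$ may grow like a small multiple of $\log(1/(mq+\mathfrak d_m))$.

They also cover products inside the traces. The product $u_iu_j$ is a sum of $\min(i,j)+1$ distinct $u_k$. Hence a product $f$ of $k$ factors is $\sum c_ju_j$ with $c_j\ge0$ and $\sum c_j\le(m+1)^{k-1}$. Take $m=n$ and $n^2b\asymp1$. For $s$ centred traces $\operatorname{Tr}f(X)-Nc_0$ with $K$ factors in all, Theorem 1 gives the error $o((Nb)^sn^{K-s})$. This is smaller than the error in [LZ2] by the factor $\gamma^{K-s}$.

Two conventions differ from [LZ2].

- For non-Gaussian entries we take $n^2b\ge1$. This is the scale of all edge applications.
- We centre the traces. The centring may be dropped if no $f$ is a square $u_j^2$, since then $c_0=0$ for $k\le2$ and $c_0\le(m+1)^{k-3}$ for $k\ge3$.

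For squares the centring is needed. Take real Gaussian entries, $A=0$, $\tilde P_{xy}=1/N$, $P=(1-1/N)\tilde P+I/N$ and $j\asymp N^{1/3}$. Since $\mathbb E\operatorname{Tr}u_2(H)=\operatorname{Tr}P$, the two values of $\mathbb E[\operatorname{Tr}u_j^2\operatorname{Tr}u_2]$ differ by $(1+o(1))N\asymp(Nb)^3$.

**Method and credit.** Chebyshev walk expansions come from [FS, S1, EK]. The Gaussian diagram expansion, the spanning-forest bound and the telescoping in Section 3 follow [LZ1, LZ2]. Discarding walks that cannot contribute on a good event is in the spirit of [B]. The uniqueness step in Section 6 is of Levitan–Vul type; see [S2].

The new ingredients are Lemmas 5 and 6. Lemma 5 is a power counting that admits edges of odd multiplicity. Lemma 6 sums all traversals of an edge beyond the fourth into a resolvent $(I-B_F)^{-1}$ before any expectation is taken. The only random matrix result used in the proofs is the convergence of the top GOE and GUE eigenvalues [RRV].

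## 2. Skeletons

A *skeleton* $\Gamma$ consists of:

- a multigraph on $\{1,\dots,V\}$, loops allowed, with the $d_x$ half-edges at each vertex $x$ numbered;
- an integer $k_e\ge2$ on each of its $E$ edges;
- a placement of $s$ numbered *roots* at vertices, with $s_x$ of them at $x$;
- a set $\mathcal A$ of $a$ vertices, called *anchors*.

An edge is *light* if $k_e=2$ and *heavy* otherwise. We view $e$ as $k_e$ strands, each with two *ends*. Each root also has two ends, a start and a finish. The number of ends at $x$ is
$$D_x=2s_x+\sum_{\text{half-edges at }x}k_e.$$
With $h=\sum_e(k_e-2)$, the total number of ends is $D=4E+2h+2s$.

A vertex is *odd* if $D_x\in\{3,5\}$. It is *forced* if $D_x\le4$ and it meets no heavy edge. **We require that $D_x\ge2$ for all $x$, that every forced vertex is an anchor, and that $D\le8m$.**

A connected component is *free* if it has no anchor. Let $c_0$ and $c_1$ be the numbers of free components with and without a root. A *cluster* is a component of the graph formed by all vertices and the heavy edges. Let $\kappa$ be the number of clusters with no anchor, and let $\nu$ be the number of odd vertices outside $\mathcal A$. Put
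$$g=E-V+a+c_1,\qquad\theta=8m/D\ge1,\qquad Q=\sum_{j\ge1}e^{-j/\theta}P^j.$$
The row sums of $Q$ are at most $\theta$. Since $P$ is stochastic, (R) also bounds the sum of $P^j_{xy}$ over any $n$ consecutive values $j\ge1$. Therefore
$$Q_{xy}\le b/(1-e^{-n/\theta})\le b':=b(1+\theta/n).$$

For a labelling $\eta:\{1,\dots,V\}\to\{1,\dots,N\}$, put $y_x=Dv_{\eta(x)}^2$ and
$$\Phi=\theta^{-\nu/2}\prod_{x\in\mathcal A}\big(\theta^{D_x/2}y_x\big)\prod_{\mathcal C\text{ free, rootless}}\Big(\theta^2\sum_{x\in\mathcal C}y_x\Big).$$
Define
$$\operatorname{val}\Gamma=q^h\sum_\eta\Phi\prod_{e\text{ light}}Q_{\eta(e)}\prod_{e\text{ heavy}}P_{\eta(e)},\qquad\operatorname{mult}\Gamma=\frac1{V!}\prod_x\frac{D_x^{D_x/2}}{d_x!}.$$
Finally, put $\omega_x=D_x/2-2+\frac12\mathbf 1_{x\text{ odd}}$ and $\chi=\sum_{x\notin\mathcal A}\omega_x+c_1-\kappa$, and define
$$T=q^hN^{c_0}b^{g+c_0}D^{a+c_1}\,\theta^{\kappa-c_0+c_1-\nu/2+\sum_{x\in\mathcal A}D_x/2},\qquad T^*=\theta^\chi\gamma^{s-c_0}T.$$

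**Lemma 5.** (i) We have $\operatorname{val}\Gamma\le C^De^{2L}T$. Also $\chi\ge0$, so $T\le T^*$.

(ii) Fix a constant $C_0$, and consider the sum of $C_0^D\operatorname{mult}(\Gamma)\,T^*$ over a class of skeletons. Over those with $h=0$ and $g\ge0$, it is at most $(Cs)^s\mathcal K$. If $n^2b\ge1$ and $mq\le c$, it is at most $C_s\mathcal K$ over all skeletons, and at most $C_smq\,\mathcal K$ over those with $h\ge1$. Here the constants may depend on $C_0$.

*Proof.* (i) Choose a spanning forest with one tree for each anchor and one for each free component. Build it first inside the clusters, and then add $\kappa-c_0-c_1$ light edges. There are $g+c_0\ge0$ edges outside the forest; bound each by $b'$. Then sum the labels from the leaves inward. The factors are at most:

- $\theta$ for a light forest edge, and $1$ for a heavy one;
- $r\theta^{D_x/2}D$ for an anchor $x$;
- $N$ for a free component with a root;
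- $|\mathcal C|\,r\theta^2D$ for a free rootless component $\mathcal C$.

Since $(1+\theta/n)^E\le e^{2L}$, the bound on $\operatorname{val}\Gamma$ follows.

A vertex outside $\mathcal A$ is not forced, so $D_x\ge3$ and $\omega_x\ge0$. Moreover $\omega_x\ge1$ if $D_x\ge5$. Consider a cluster with no anchor in which all $D_x\le4$. Each of its vertices has exactly one half-edge, which is heavy, and no root. The cluster is thus a single edge forming a free rootless component. There are at most $c_1$ such clusters, so $\chi\ge0$.

(ii) Fix $D$. There are at most $C^D$ choices of $V$, $(d_x)$, $(s_x)$, $\mathcal A$ and the list $(k_e)$. Given these, there are at most $D^E$ pairings of the half-edges and at most $D^s/\prod s_x!$ placements of the roots. The numbers $D_x/2-d_x-s_x$ are nonnegative and sum to $h$. Hence $\prod D_x^{D_x/2}\le e^{2D}D^h\prod d_x!\,s_x!$, and
$$\sum_{\Gamma\text{ with }D\text{ ends}}\operatorname{mult}(\Gamma)\,D^{-(E-V+s+h)}\le C^D.\tag{4}$$

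We have $bD=64m^2b/(D\theta^2)$, $qD=8mq/\theta$ and $2g+h=D/2-s-2(V-a)+2c_1$. Substituting gives
$$D^{E-V+s+h}\,T^*=(Nb)^sD^{c_0}(8L)^{s-c_0}\Big(\frac{64m^2b}D\Big)^g(8mq)^h.\tag{5}$$
Here $D^{c_0}(8L)^{s-c_0}\le(D+8L)^s\le s^se^{D+8L}$.

At most $2h$ vertices meet a heavy edge, and every other vertex outside $\mathcal A$ has $D_x\ge6$. So $E\le g+V-a\le g+2h+D/6$, which gives
$$D\le12g+30h+6s.$$
Thus any factor $C^D$ is at most $2^{-D}C_1^{\max(g,0)+h+s}$.

If $g\ge0$, then $(64C_1m^2b/D)^g\le e^{Cm^2b}$, because $g\le D$. If $g<0$ and $n^2b\ge1$, then $g\ge-c_0\ge-s$, so $(64m^2b/D)^g\le D^s\le s^se^D$, and we absorb $e^D$ into $C^D$. Finally, when $mq\le c$, the factor $(8C_1mq)^h$ is at most 1, and at most $Cmq$ if $h\ge1$. Summing over $D$ with (4) and (5) proves (ii). ∎

## 3. Gaussian matrices: proof of Theorem 1(a)

The three-term recurrence gives
$$u_k(\lambda)=\sum_M(-1)^{|M|}\lambda^{k-2|M|},\tag{6}$$
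where $M$ runs over sets of disjoint pairs $\{j,j+1\}\subset\{1,\dots,k\}$.

**Diagrams.** We have $\mathbb EH_{xy}H_{zw}=P_{xy}(\delta_{xw}\delta_{yz}+\mathbf 1_{\beta=1}\delta_{xz}\delta_{yw})$. By Wick's formula, $\mathbb E\prod\operatorname{Tr}X^{m_i}$ is a sum over gluings of $s$ rooted polygons. Some sides carry $A$. The others are glued in pairs, in opposite directions or, if $\beta=1$, in either direction. The value of a gluing is the sum, over labels of its vertices, of the product of the corresponding entries of $P$ and $A$.

A *fold* is a pair of sides $j,j+1$ of one polygon glued in opposite directions. Deleting a fold preserves the value, because $P$ is stochastic. By (6) and inclusion–exclusion, $G(P)$ is the sum of the values of the gluings with no fold.

We reduce such a gluing in three steps, each preserving its value.

1. While the first and last sides of a polygon are glued in opposite directions, delete them and move the root. No polygon disappears, as there is no fold.
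2. Merge each maximal block of $j$ consecutive $A$-sides, not running across a root, into a *jump* with weight $A^j$.
3. Suppress all degree-two vertices that carry no root and no jump. A path of $j$ edges becomes one edge with weight $P^j$.

The result is a *diagram* together with lengths on its edges and jumps. These data and the $m_i$ determine the gluing. The set of data that occur does not depend on $P$.

The corners around a vertex form either a cycle or a path ending at two jump endpoints. Declare the vertices of the second kind to be anchors, so that there are $a$ jumps. Every other vertex has $d_x\ge2$ and $D_x\ge6$. Numbering vertices and half-edges therefore gives a skeleton with $h=0$, $c_1=0$ and $g\ge0$.

Each diagram has $V!\prod d_x!$ distinct numberings, because the rooted polygons pass through all its vertices and edges. A numbered diagram is determined by its skeleton and a pairing of the ends. In this pairing, $a$ pairs are jumps and every other pair lies at a single vertex. There are at most $2^DD^a\prod D_x^{D_x/2}$ such pairings.

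The lengths $j$ sum to at most $m$, so $1\le e^{D/8}\prod e^{-j/\theta}$. Insert this factor, use (2), and sum freely over the lengths. This gives
$$|G(P)|\le e^{\tau L}\sum_{h=0,\ g\ge0}C^D\operatorname{mult}(\Gamma)\operatorname{val}(\Gamma)\le(Cs)^s\mathcal K.$$

**Comparison.** In each diagram, replace $P$ by $\tilde P$ one edge at a time. This bounds $|G(P)-G(\tilde P)|$ by the same sum with a distinguished edge $e$ carrying $\Delta$. The other edges carry $Q$ or its analogue $\tilde Q$. We repeat the forest bound of Lemma 5(i), noting that $n/\theta\le D$ and $Nb'/\theta\le2D\gamma$.

- *$e$ lies in a free component.* If $e$ is not a loop, put it in the tree and sum towards it. This replaces $N\theta$ by $\sum\Delta_{xy}$. If $e$ is a loop, sum towards its vertex. This replaces $Nb'$ by $\sum\Delta_{xx}$. The bound is multiplied by at most $D\mathfrak d_m$.
- *$e$ lies in a component with anchors but meets none.* Give each endpoint of $e$ its own tree. Relative to the previous case this costs $Nb'/\theta$, so the factor is at most $2D^2\gamma\mathfrak d_m$.
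- *$e$ joins an anchor to a non-anchor.* Put $e$ in the forest. This replaces $r\theta$ by $\sum_{x,y}v_x^2\Delta_{xy}\le Nb\,\mathfrak d_m$, so the factor is at most $D\gamma\mathfrak d_m$.
- *All endpoints of $e$ are anchors.* Then $rb'$ is replaced by $\sum_xv_x^2\max_y\Delta_{xy}$, so the factor is at most $\mathfrak d_m$.

If there is an anchor, some polygon has a jump, and its root lies in a component with an anchor. Then $c_0\le s-1$, so the factor $\gamma$ is already contained in $T^*$. In all cases we obtain the bound $C^De^{2L}\mathfrak d_mT^*$, and Lemma 5(ii) applies.

The middle term of $\mathfrak d_m$ was used only for a loop at a non-anchor $x$. Suppose $D_x=6$. Then an unrooted corner joins the two half-edges of the loop, so a polygon runs around the loop twice in the same direction. This is impossible for $\beta=2$. Thus for $\beta=2$ we have $\omega_x\ge2$, and hence $\chi\ge1$. For such diagrams $T\le DT^*/n$, and we bound their $P$- and $\tilde P$-values separately. This justifies replacing the middle term by $1/n$. ∎

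## 4. General entries: proof of Theorem 1(b),(c)

### 4.1 The walk expansion

A *walk* is a sequence of moves in $\{1,\dots,N\}$ that starts and ends at a vertex called its root. A move is either a *step* $x\to y$ along the edge $\{x,y\}$, of length 1, or a *jump* $x\to y$ of some length $j\ge1$. No two jumps are consecutive. The last and first moves do not count as consecutive. A *run* is a maximal block of consecutive steps along one edge.

In (6), expand $X=H+A$ and write each pair of $M$ as a backtrack $x\to y\to x$ of weight $-P_{xy}$. This is legitimate because $\sum_yP_{xy}=1$. For a fixed walk, the sum over $M$ factorises over the runs. Thus
$$Y=\sum_{\mathcal W}\operatorname{wt}(\mathcal W),$$
summed over families $\mathcal W$ of $s$ walks of lengths $m_1,\dots,m_s$. A jump contributes the factor $(A^j)_{xy}$. A run of $\ell$ steps along $e$ contributes
$$\sum_M(-P_e)^{|M|}\prod_{\text{steps }x\to y\text{ not covered by }M}H_{xy},$$
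where $M$ runs over sets of disjoint pairs of consecutive steps in the run. This factor has modulus at most $\bar H_e^\ell$. For $\ell=2$ it equals $|H_e|^2-P_e$.

Let $k(e)$ be the number of steps of the family along $e$. Call $e$ light if $k(e)=2$ and heavy if $k(e)\ge3$. Define
$$\hat Y=\sum_{\mathcal W}\operatorname{wt}(\mathcal W)\,\mathbf 1\{\text{the set of heavy edges of }\mathcal W\text{ is tame}\}.$$
Then $\hat Y=Y$ on $\Omega_m$. Under (F) we have $\hat Y\in L^2$, because entries on a tame set are bounded. We treat three expectations together:

(I) $\mathbb EY$ under (E); (II) $\mathbb E\hat Y$ under (F); (III) $\mathbb E|\hat Y|^2$ under (F).

In (III) we merge the two families into one. Multiplicities then refer to the merged family, and $s$ is replaced by $2s$. In every case the total length is at most $2m$.

Let $J$ be the product of the tameness indicators, with $J=1$ in (I). It depends only on entries on heavy edges. Hence $\mathbb E[J\operatorname{wt}]=0$ if some $k(e)=1$, or if a light non-loop edge is used by two consecutive steps. Call the other families *admissible*. For them,
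$$|\mathbb E[J\operatorname{wt}]|\le e^{2\tau L}\prod_{\text{jumps}}v_xv_y\prod_{e\text{ light}}(1+\mathbf 1_{e\text{ loop}})P_e\ \cdot\ \mathbb E\Big[J\prod_{e\text{ heavy}}\bar H_e^{k(e)}\Big].\tag{7}$$
In (I) and (II), the families with no heavy edge contribute a number $G_0$ that depends on the law of $H$ only through $P$ and $\beta$.

### 4.2 Reduction to a skeleton

While the first and last moves of a walk are steps along the same light non-loop edge, delete both and move the root. By admissibility the walk stays nonempty. Call the resulting family *reduced*. The lengths of the deleted tails are determined by the reduced family. The sum of $\prod P_e$ over tails of a given length from a given vertex is at most 1. It therefore suffices to sum the right side of (7) over reduced families of total length at most $2m$.

We now divide the steps into *core* and *excess* steps. In (I), all steps are core and $k_e=k(e)$. In (II) and (III), put $k_e=\min(k(e),4)$ and declare $k(e)-k_e$ of the steps along $e$ to be excess, by any fixed rule. In (III) we take them only from those of the two original families in which $e$ is heavy. This is possible because any other family uses $e$ at most twice.

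Let $F_i$ be the set of edges carrying excess steps of the $i$-th family, with $F_2=\emptyset$ unless we are in (III).

Call a visited vertex *plain* if it is not a root, is not an endpoint of a jump, and meets exactly two used edges, both light non-loops. The walks pass straight through plain vertices. No cycle consists only of plain vertices, because each walk has a root.

Suppress the plain vertices. What remains is an *embedded skeleton*: a set of vertices in $\{1,\dots,N\}$, the positions of the roots, the heavy edges with their numbers $k_e$, and light paths, each traversed twice from end to end. We use the notation of Section 2 for it, with the anchors still to be chosen. We have $D\le8m$. Also $D_x\ge2$, since jumps are not consecutive.

If $J=1$, each $F_i$ lies in a tame set of at most $D/6$ edges. So $B_i=B_{F_i}$ satisfies
$$\|B_i\|\le\rho,\qquad\sum_{j\ge1}\langle v,B_i^jv\rangle\le\frac1{3\theta}\qquad(i=1,2).\tag{8}$$

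### 4.3 The walks on a given skeleton

**Lemma 6.** Fix an embedded skeleton, the sets $F_1,F_2$, and a realisation of $H$ satisfying (8). Let $\Sigma$ be the sum, over all reduced families with these data, of
$$\prod_{\text{excess steps}}\bar H_e\prod_{\text{jumps}}e^{-j/\theta}v_xv_y.$$
Then
$$\Sigma\le C^D\,\frac{\prod_xD_x^{D_x/2}}{\prod_ek_e!}\,\sum_{\mathcal A}\Phi,$$
where $\mathcal A$ runs over the vertex sets containing all forced vertices, and $\Phi$ is evaluated at the given embedding.

*Proof.* **Encoding.** Assign the core traversals of each skeleton edge to its strands, in one of $\prod k_e!$ ways. Between the end at which a walk leaves a strand or root and the end at which it enters the next, it performs a *connector*. This is a possibly empty sequence of excess steps and jumps. We obtain a pairing of the $D$ ends, with a connector for each pair. These data determine the family and the assignment.

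Call an end a *leg* if its connector contains a jump. Let $\ell_x$ be the number of legs at $x$. We need three facts.

(L1) *If $x$ is odd or forced, it meets no edge of $F_1\cup F_2$, and $\ell_x\equiv D_x\pmod2$.* An edge of $F_i$ has $k_e=4$, so it cannot meet a vertex with $D_x\in\{3,5\}$. A forced vertex meets no heavy edge at all. The ends at $x$ that are not legs are therefore paired with each other.

(L2) *If $x$ is forced, then $\ell_x\ge2$.* By (L1), it suffices to show that $x$ is an endpoint of a jump. If it is not, then $(d_x,s_x)$ is $(1,0)$, $(1,1)$ or $(2,0)$. The first case contradicts admissibility. The second gives a tail that could be deleted. In the third, either $x$ is plain, or its only edge is a loop and a walk visiting $x$ never reaches its root.

(L3) *A rootless component has at least two legs.* It has an even number of ends, and its non-legs are paired among themselves. A walk using one of its edges must leave it by a jump.

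**Summing over connectors.** Put $R_i=(I-B_i)^{-1}$. The connectors from $x$ to $y$ with no jump have total weight at most $R_{xy}$, where $R=R_1+R_2$. Those of family $i$ with $p\ge1$ jumps have total weight at most
$$\theta\,(R_iv)_x(R_iv)_y\,\big(\theta\langle v,(R_i-I)v\rangle\big)^{p-1}.$$
Put $w'=\sum_i(R_i-I)v$ and $w=v+w'$. By (8), the connectors with a jump have total weight at most $3\theta w_xw_y$. Also
$$\|w'\|^2\le C\sum_i\|B_iv\|^2\le\frac C\theta,\qquad\sum_{x\in\mathcal C}w_x^2\le C\sum_{x\in\mathcal C}v_x^2\tag{9}$$
for every component $\mathcal C$. The second bound holds because $R_i$ does not couple different components.

**Summing over pairings.** Fix the set of legs, in at most $2^D$ ways. They have at most $D^{\sum\ell_x/2}$ pairings, so they contribute at most $\prod_x(\sqrt{3\theta D}\,w_x)^{\ell_x}$.

Give each remaining end $\iota$ at $x$ the weight $z_\iota=D_x^{-1/2}$. Let $Z_x\le D_x^{1/2}$ be the total weight at $x$. Writing $R_{\iota\iota'}$ for the entry of $R$ at the corresponding vertices, we have
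$$\Big(\prod_\iota z_\iota\Big)\sum_{\text{pairings}}\ \prod_{\text{pairs}}R_{\iota\iota'}\le\prod_{\{\iota,\iota'\}}(1+R_{\iota\iota'}z_\iota z_{\iota'})\le e^{\langle Z,RZ\rangle/2}\le C^D.$$
The total for this set of legs is therefore at most
$$C^D\prod_xD_x^{D_x/2}\prod_x\psi_x^{\ell_x},\qquad\psi_x=(\theta D/D_x)^{1/2}w_x.$$

**Choosing anchors.** Recall that $y_x=Dv_x^2$, and put $y'_x=\theta D(w'_x)^2$. The skeleton vertices are distinct, so $\sum_x(y_x+y_x')\le CD$ by (2) and (9). Let $\varepsilon_x$ be $0$ if $x$ is forced, $\theta^{-1/2}$ if $x$ is odd, and $1$ otherwise. We claim
$$\psi_x^{\ell_x}\le C^{D_x}e^{y_x+y_x'}\big(\varepsilon_x+\theta^{D_x/2}y_x\big).\tag{10}$$
Since $\psi_x^2\le2(\theta y_x+y'_x)/D_x$, every exponent $0\le\ell\le D_x$ satisfies
$$\psi_x^\ell\le(1+\psi_x^2)^{D_x/2}\le2^{D_x}e^{y_x'}\big(1+(\theta y_x/D_x)^{D_x/2}\big).$$
Also $(y_x/D_x)^{D_x/2}\le y_xe^{y_x}$. This proves (10) with $\varepsilon_x$ replaced by 1, for any exponent up to $D_x$.

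Now let $x$ be odd or forced, so that $w_x=v_x$ and $D_x\le5$. If $\ell_x\ge2$, then $\psi_x^{\ell_x}\le(\theta y_x)^{\ell_x/2}\le C\theta^{D_x/2}y_xe^{y_x}$. Otherwise (L1) and (L2) show that $x$ is odd and $\ell_x=1$. Then $\psi_x\le(\theta y_x)^{1/2}\le\theta^{-1/2}+\theta^{3/2}y_x$. This proves (10).

Let $\mathcal C$ be a rootless component with no forced vertex. By (L3) we may remove two of its legs. By (9), they contribute at most $C\theta\sum_{x\in\mathcal C}y_x$. At the at most two vertices affected, use (10) with $\varepsilon_x$ replaced by 1, which costs at most $\theta$ in all. So the product of the bounds (10) over $\mathcal C$ may be multiplied by
$$\min\Big(1,\ C\theta^2\sum_{x\in\mathcal C}y_x\Big).$$

Expand the product of the right sides of (10), and let $\mathcal A$ be the set of vertices where the second term is chosen. Only sets containing all forced vertices contribute. Use the second entry of the minimum for the free rootless components and the first entry for the others. The resulting term is at most $C^D\Phi$. ∎

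### 4.4 Conclusion

In (7), insert the factor $e^{D/4}\prod e^{-j/\theta}\ge1$, where $j$ runs over the lengths of light paths and jumps. Sum over the at most $4^E$ choices of $F_1,F_2$ and apply Lemma 6. Its bound is deterministic, so only the core steps remain inside the expectation. By independence,
$$\mathbb E\prod_{e\text{ heavy}}\bar H_e^{k_e}\le C^D\prod_{e\text{ heavy}}k_e!\,q^{k_e-2}P_e.$$
Under (E) this is immediate. Under (F) only $k_e\in\{3,4\}$ occur, and the case $k_e=3$ follows from Cauchy–Schwarz.

Number the vertices and half-edges of the embedded skeleton. There are $V!\prod d_x!$ numberings. Each produces a skeleton, a labelling $\eta$ and a path for each light edge, and these determine the embedded skeleton. At most $2^E$ numberings produce the same data, the only ambiguity being the reversal of loops. Summing freely over a light path gives an entry of $Q$. The total is therefore at most
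$$e^{2\tau L}\sum_\Gamma C^D\operatorname{mult}(\Gamma)\operatorname{val}(\Gamma),$$
and families with a heavy edge produce only skeletons with $h\ge1$. Lemma 5 gives, in cases (I), (II) and (III) respectively,
$$|\mathbb EY-G_0|\le C_smq\,\mathcal K,\qquad|\mathbb E\hat Y-G_0|\le C_smq\,\mathcal K,\qquad\mathbb E|\hat Y|^2\le C_s\mathcal K^2.$$

Under either (E) or (F), $P_{xy}^2\le\mathbb E|H_{xy}|^4\le24q^2P_{xy}$. So the Gaussian matrix with profile $P$ satisfies (E) with $Cq$ in place of $q$, and $|G(P)-G_0|\le C_smq\,\mathcal K$. This proves (b). Part (c) follows from $\mathbb E[Y\mathbf 1_\Omega]=\mathbb E\hat Y-\mathbb E[\hat Y\mathbf 1_{\Omega^c}]$ and Cauchy–Schwarz. ∎

## 5. The good event

From here on, constants may also depend on the fixed parameters of the statement being proved.

**Lemma 7.** Under hypothesis 2 or 3 of Theorem 2, there is $\rho<1$ such that $\mathbb P(\Omega_{Ln})\to1$ for every fixed $L$.

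*Proof.* Put $m=Ln$, so that $mq\to0$. Under hypothesis 3 take $\rho_0=1/2$. Put $\alpha=(1-\rho_0)/4$ and $\rho=\rho_0+3\alpha$. We have $P_{xy}\le q^2$ and $\mathbb E\bar H_{xy}^4\le16q^2P_{xy}$. Fix a small $\epsilon>0$ and split the entries of $\bar H$ into three classes.

*Entries at most $\alpha/\sqrt{2m}$.* On any $m$ edges they form a matrix of Hilbert–Schmidt norm at most $\alpha$.

*Entries in $(\alpha/\sqrt{2m},\epsilon]$.* Their sum over a row has mean at most $Cq^2m^{3/2}\le Cm^{-1/2}$. By Chernoff's bound, it exceeds $\alpha$ with probability at most $(Cm^{-1/2})^{\alpha/\epsilon}$. This is $o(1/N)$ if $\epsilon$ is small enough. So with probability tending to one, these entries form a matrix of norm at most $\alpha$.

*Entries above $\epsilon$.* Under hypothesis 3, with probability tending to one there are none. Under hypothesis 2, the probability that some row contains two is at most $N(16q^2/\epsilon^4)^2\to0$. So with probability tending to one, they form a matrix of norm at most $\max\bar H_{xy}\le\rho_0+\alpha$.

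Hence, with probability tending to one, $\|B_F\|\le\rho$ for all $F$ with $|F|\le m$. For such $F$,
$$\sum_{j\ge1}\langle v,B_F^jv\rangle\le\langle v,B_Fv\rangle+\frac{\|B_Fv\|^2}{1-\rho}.$$
Put $S_1=\sum_{x,y}v_x^2v_y^2\bar H_{xy}^2$ and $S_2=\sum_{x,y}\bar H_{xy}^4v_y^2$. Both have mean at most $Cq^2$. Clearly $\langle v,B_Fv\rangle\le2|F|S_1^{1/2}$. By Hölder's inequality, $(B_Fv)_x^2$ is at most $(rS_2)^{1/2}$ times the number of edges of $F$ at $x$. Thus $\|B_Fv\|^2\le2|F|(rS_2)^{1/2}$. Since $m^2(S_1+S_2)\to0$ in probability, the second tameness condition also holds for all these $F$ with probability tending to one. ∎

## 6. Proof of Theorem 2

The events $\Omega_m$ decrease with $m$. Under hypothesis 2 or 3, take $\Omega=\Omega_{L_Nn}$ with $L_N\to\infty$ so slowly that $\mathbb P(\Omega)\to1$. Otherwise let $\Omega$ be the whole space. Write $\mathbb E'=\mathbb E[\mathbf 1_\Omega\,\cdot\,]$ and $[f]=n^3N^{-1}\operatorname{Tr}f(X)$. Do the same for $\tilde X$.

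**Test polynomials.** Define $\mathsf t_j$ by $\mathsf t_j(2\cos\phi)=\cos j\phi$, and let $\mathcal T$ be the convex hull of the $\mathsf t_j$, $j\ge0$. It is closed under products, and it contains $p_k=u_k/(k+1)$ and $(2+\lambda)/4$. Fix $\sigma>0$ and put $k=\lceil\sigma n\rceil$. A *test polynomial* is an element of $p_k^4\,\mathcal T$.

A test polynomial $f=\sum c_ju_j$ satisfies
$$|c_0|\le(k+1)^{-3},\qquad\sum_j|c_j|\le(k+1)^{-1}.$$
The first bound holds because $|f|\le p_k^4$ on $[-2,2]$ and the semicircle integral of $u_k^4$ is $k+1$. The second follows from the product rule for the $u_j$ and from $2\mathsf t_ju_i=u_{i+j}+u_{i-j}$, where $u_{-i}=-u_{i-2}$.

Let $f_1,\dots,f_s$ be test polynomials of total degree at most $Ln$, with $L\ge1$ fixed. Since $n^3N^{-1}\cdot Nb=\Lambda n$, Theorem 1 gives
$$\limsup_{N}\Big|\mathbb E'\prod_i[f_i]\Big|\le(\sigma^{-3}+Cs/\sigma)^se^{CL^2}.\tag{11}$$
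It also shows that the values of $\mathbb E'\prod_i[f_i]$ for $X$ and $\tilde X$ differ by $o(1)$.

**Tightness.** Write $\lambda=2+x/n^2$. Locally uniformly in $x\in\mathbb R$,
$$p_k\to S(x):=\frac{\sinh(\sigma\sqrt x)}{\sigma\sqrt x},\qquad\mathsf t_{\lfloor tn\rfloor}\to\cosh(t\sqrt x).$$
For $x\ge0$ we have $p_k\ge1$ and $\mathsf t_n\ge1+x/2$. Hence, for $R>0$ and large $N$,
$$\Xi_N[-R,\infty]\le C[p_k^4]\quad\text{if }\sigma^2R\le1,\qquad\Xi_N[R,\infty]\le\frac2R[p_k^4\mathsf t_n^2].\tag{12}$$
By (11), both sequences are tight and their limits have no mass at $+\infty$. Pass to a subsequence on which $\Xi_N\Rightarrow\Xi$ and $\tilde\Xi_N\Rightarrow\tilde\Xi$. It remains to show that $\Xi$ and $\tilde\Xi$ have the same law.

**Passing to the limit.** Let $j=\lfloor tn\rfloor$ and $f=p_k^6\,\mathsf t_j\,(2+\lambda)^2/16$. For $|x|\ge R$,
$$|f|\le\big(C_\sigma/R+o(1)\big)\big(p_k^4+p_k^6\mathsf t_j^2\mathsf t_n^4\big).$$
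For $|\lambda|\le2$, this follows from $p_k^2\le4(k+1)^{-2}(4-\lambda^2)^{-1}$. For $|\lambda|\ge2+R/n^2$, it follows from $(2+\lambda)^2/16\le\mathsf t_n^2\le(2/R)\mathsf t_n^4$. In the remaining interval, $(2+\lambda)^2\le R^2/n^4$.

Therefore $[f]$ converges in law to $\int S^6\cosh(t\sqrt x)\,d\Xi$, jointly for finitely many $t$. By (11), the mixed moments under $\mathbb E'$ converge too. Consider the measures $M_s=\mathbb E(S^6\Xi)^{\otimes s}$ and $\tilde M_s=\mathbb E(S^6\tilde\Xi)^{\otimes s}$ on $\mathbb R^s$. Fatou's lemma and (11), applied to $p_k^6(1+\mathsf t_j^2)/2$, give
$$\int\prod_i|\cosh(t_i\sqrt{x_i})|\,d(M_s+\tilde M_s)\le C_{s,\sigma}\exp\Big(C_{s,\sigma}\sum_it_i^2\Big).$$
By the comparison of moments, $M_s$ and $\tilde M_s$ give the same integral to $\prod_i\cosh(t_i\sqrt{x_i})$ for all $t_i\ge0$.

**Uniqueness.** For $\alpha>0$ and real $x$,
$$e^{\alpha x}=(\pi\alpha)^{-1/2}\int_0^\infty e^{-t^2/(4\alpha)}\cosh(t\sqrt x)\,dt.$$
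By Fubini's theorem, the Laplace transforms of $M_s$ and $\tilde M_s$ are finite and equal on some open cube $(0,\alpha_0)^s$. Hence $M_s=\tilde M_s$. Now $S>0$ on $(-\pi^2/\sigma^2,\infty)$ and $\sigma$ is arbitrary. So $\Xi(\varphi)$ and $\tilde\Xi(\varphi)$ have the same moments for every nonnegative $\varphi\in C_c(\mathbb R)$.

For large $s$, apply (11) and (12) with $\sigma=s^{-1/2}$ and $L=\lceil5\sqrt s\rceil$. This gives $\mathbb E\,\Xi(\varphi)^s\le(C_\varphi s^{3/2})^s$. Carleman's condition for nonnegative variables, $\sum_s(\mathbb E\,\Xi(\varphi)^s)^{-1/(2s)}=\infty$, therefore holds. Thus $\Xi(\varphi)$ and $\tilde\Xi(\varphi)$ have the same law for every such $\varphi$, and so do $\Xi$ and $\tilde\Xi$. ∎

## 7. Proofs of the corollaries

*Proof of Corollary 3.* Enlarge $b$ to $\Lambda n^{-2}$. Let $\tilde H$ be the GOE or GUE, so that $\tilde P_{xy}=1/N$. By Theorem 2, it suffices to show that $\mathfrak d_{Ln}\to0$.

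Put $\zeta_*=\max_{i\ge2}|\zeta_i|$. Both hypotheses imply $n(1-\zeta_*)\to\infty$. By Cauchy–Schwarz,
$$\frac1N\sum_{x,y}\Big|P^j_{xy}-\frac1N\Big|\le\min\Big(2,\Big(\sum_{i\ge2}\zeta_i^{2j}\Big)^{1/2}\Big).$$
By (R), $\sum_{j\le n}\operatorname{Tr}P^j\le Cn$. So for fixed $\epsilon\in(0,1)$, some even $j_0\le\epsilon n$ has $\operatorname{Tr}P^{j_0}\le C/\epsilon$. For $j\ge\epsilon n$ this gives
$$\sum_{i\ge2}\zeta_i^{2j}\le(C/\epsilon)\,\zeta_*^{\epsilon n}\to0.$$
The first term of $\mathfrak d_{Ln}$ is thus at most $2\epsilon+o(1)$, which settles $\beta=2$. For $\beta=1$, use $P_{xx}\le q^2$ to get
$$\sum_x\Delta_{xx}\le Nq^2+1+\sum_{i\ge2}\frac{\zeta_i^2}{1-|\zeta_i|}=o(n)=o(Nb).\qquad∎$$

*Proof of Corollary 4.* Index the eigenvalues of $P$ by frequencies $k$ with $|k|\le N/2$. For $k\neq0$,
$$\zeta_{(k)}=\frac1{2W+1}\sum_{|j|\le W}\cos\frac{2\pi jk}N=\frac{\sin(\pi k(2W+1)/N)}{(2W+1)\sin(\pi k/N)}.$$
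Put $z=(2W+1)|k|/N$. Then $|\zeta_{(k)}|\le1/(2z)$, and $0\le\zeta_{(k)}\le1-cz^2$ when $z\le1$. Hence
$$\sum_{k\ne0}\frac{\zeta_{(k)}^2}{1-|\zeta_{(k)}|}\le C(N/W)^2.\tag{13}$$
Fourier inversion gives $\sum_{j\le n}P^j_{xy}\le1/W+n/N+CN/W^2=O(N^{-2/3})$, which is (R).

Assume (3). Since $2+2/\mu>4$, condition (F) holds with $q^2=O(1/W)=o(N^{-2/3})$. Since $NW\asymp(\sqrt W)^{2+2/\mu}$,
$$\mathbb P(\max|H_{xy}|>1/2)\le CNW\,\mathbb P(|\xi|>c\sqrt W)\to0.$$
Theorem 2 applies with $\tilde P=P$. If $\mu>5/6$, the right side of (13) is $o(N^{1/3})$, so Corollary 3 applies too.

Conversely, suppose $t_i^{2+2/\mu}\mathbb P(|\xi|>t_i)\ge c$ along some $t_i\to\infty$. Let $N_i$ be the largest $N$ with $4\sqrt{2W+1}\le t_i$. At this size the band has $NW\asymp t_i^{2+2/\mu}$ independent off-diagonal entries. With probability bounded below, one of them has $|H_{xy}|>4$.

Choose the first such pair in a fixed order. This choice is independent of the diagonal, so $H_{xx}$ and $H_{yy}$ tend to 0 in probability. Therefore
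$$\lambda_1\ge|H_{xy}|+\tfrac12(H_{xx}+H_{yy})>3$$
with probability bounded below along $N_i$. Both conclusions of the corollary then fail. ∎
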